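\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Oc{\mathcal{O}}
\def\Ac{\mathcal{A}}
\def\a{\alpha}
\def\g{\gamma}
\def\z{\zeta}
\def\om{\omega}

\title[Bott-Samelson varieties and cobordism]{Bott-Samelson varieties are determined by their cobordism classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the divided difference formula for the cobordism class of a Bott-Samelson variety characterizes this variety. A smooth projective $B$-variety over $G/B$ with a single $B$-fixed point has equivariant class $A_{i_l}\ldots A_{i_1}[pt]$ if and only if it is the Bott-Samelson variety of the word $(i_1,\ldots,i_l)$. For reduced words in $GL_n$, the non-equivariant class suffices.
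\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. Let $G$ be a connected reductive group, $B$ a Borel subgroup, $T\subset B$ a maximal torus, and $X=G/B$. To a word $I=(i_1,\ldots,i_l)$ in the vertices of the Dynkin diagram one attaches the Bott-Samelson variety $r_I:R_I\to X$. It resolves a Schubert variety when $I$ is reduced. Hornbostel and Kiritchenko \cite[Theorem 1.2]{HK} proved that its class $Z_I$ in the algebraic cobordism ring $\Omega^*(X)$ is
\begin{equation}\label{e.HK}
Z_I=A_{i_l}\ldots A_{i_1}Z_e,\qquad A_i=(1+\sigma_i)\frac1{c_1(L(\a_i))}.
\end{equation}
Here $Z_e$ is the class of the $B$-fixed point, and $\sigma_i$ is the reflection in the simple root $\a_i$. For complex cobordism, the formula goes back to Bressler and Evens \cite{BE}. It was obtained independently by Calm\`es, Petrov and Zainoulline \cite{CPZ}. It also holds in the equivariant cobordism ring $\Omega_T^*(X)$, see \cite{KK,CZZ}.

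These results compute the class of a given variety. We prove that the class in turn determines the variety. Call $Y$ a {\em pointed $B$-variety} if it is smooth, connected and projective, and $B$ acts on it with exactly one fixed point. Every smooth closed $B$-stable subvariety of a product of partial flag varieties is pointed. This covers the resolutions of Bott--Samelson, Kempf--Laksov, Zelevinsky and Gelfand--MacPherson. Write $I\sim J$ if the words $I$ and $J$ are related by interchanging consecutive letters that are not joined in the Dynkin diagram.

\begin{thm}\label{t.main}
Let $G$ be any connected reductive group and $I=(i_1,\ldots,i_l)$ any word, reduced or not. Let $f:Y\to X$ be a $B$-equivariant morphism from a pointed $B$-variety. Then
$$[f:Y\to X]=A_{i_l}\ldots A_{i_1}Z_e\quad\mbox{in }\Omega_T^*(X)$$
if and only if $Y$ is $B$-equivariantly isomorphic to $R_I$ over $X$. For $Y=R_J$, this happens if and only if $J\sim I$.
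\end{thm}

The ``if'' part is \eqref{e.HK}. In the converse, no fibration structure on $Y$ is assumed, and $Y$ need not have a dense orbit. By the last assertion, the only relations in the monoid generated by the operators $A_i$ on $\Omega^*_T(X)$ are the obvious commutations.

For resolutions of Schubert varieties $X_w$, we can also work in the non-equivariant ring considered in \cite{HK}.

\begin{thm}\label{t.noneq}
Let $G$ be simply laced, and let $f:Y\to X$ be a $B$-equivariant morphism from a pointed $B$-variety.

{\em (1)} If $f$ is birational onto $X_w$, then the Picard number of $Y$ is at most $\dim X_w$. Equality holds if and only if $f$ is a Bott-Samelson resolution.

{\em (2)} Let $I$ be reduced, and suppose that $[f:Y\to X]=A_{i_l}\ldots A_{i_1}Z_e$ in $\Omega^*(X)$. Then $f$ is a Bott-Samelson resolution. If $G=GL_n$, then $Y\cong R_I$ over $X$.
\end{thm}

Examples in Section \ref{s.ex} show that ``pointed'' cannot be omitted from Theorem \ref{t.main} or from Theorem \ref{t.noneq}(2). They also show that ``reduced'' is needed in (2), and that ``simply laced'' is needed in (1). Two questions are left open. We do not know whether ``pointed'' can be omitted from Theorem \ref{t.main} when $I$ is reduced, nor whether the last sentence of Theorem \ref{t.noneq} holds for all $G$.

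\medskip

The closest earlier result that we know is due to Li, Yin, Yu and Zeng \cite{LYYZ}. They compare two Bott-Samelson resolutions for $GL_n$, and show that the point counts of the fibers determine the reduced word up to commutation. Their theorem can be used for the very last step in the proof of Theorem \ref{t.noneq}. For toric manifolds, Masuda \cite{Ma} proved a rigidity theorem of a similar kind using equivariant cohomology.

Our proof starts from two known ideas. Equivariant cobordism remembers the tangent weights at isolated fixed points (tom Dieck \cite{tD}). A variety on which a unipotent group has a single fixed point can be studied through vector fields on one open cell (Akyildiz--Carrell \cite{AC}, Brion--Carrell \cite{BC}, and Hausel--Rychlewicz \cite{HR}, who also treat Bott-Samelson varieties). The main new step is a classification of these vector fields. We show that the Serre relations force them to be described by a collection of trees, and we then read off the trees from the cobordism class.

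\medskip

Section 2 contains the background on fixed points and open cells. The vector fields are classified in Section 3. Theorems \ref{t.main} and \ref{t.noneq} are proved in Sections 4 and 5. Section 6 contains the examples, and the appendix deals with reduced words for $GL_n$.

\section{Equivariant cobordism, fixed points and open cells}

Let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup. Let $e_i$, $e_{-i}$ be Chevalley generators and $\om_i$ the fundamental weights. For $i\ne t$ put $a_{it}=-\langle\a_t,\a_i^\vee\rangle$, so that $s_i\a_t=\a_t+a_{it}\a_i$. We call $i$ and $t$ {\em adjacent} if $a_{it}>0$. On a $B$-variety, we regard $e_i$ as a vector field, acting on functions by $(e_ig)(y)=\frac d{d\tau}g(\exp(\tau e_i)y)|_{\tau=0}$. These vector fields satisfy the Serre relations
\begin{equation}\label{e.Serre}
({\rm ad}\,e_i)^{a_{it}+1}e_t=0.
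\end{equation}

Let $\pi_i:X\to G/P_i$ be the $\P^1$-fibration attached to $\a_i$. We realize $R_I$ as
$$R_I=\{(F_1,\ldots,F_l)\in X^l:\ \pi_{i_j}(F_j)=\pi_{i_j}(F_{j-1})\mbox{ for all }j\},$$
where $F_0=eB$, and $r_I$ is the last projection. The $T$-fixed points are the sequences $(v_j)$ in the Weyl group $W$ with $v_0=e$ and $v_j\in\{v_{j-1},v_{j-1}s_{i_j}\}$. The tangent weights at such a point are the roots $-v_j\a_{i_j}$. If $I\sim J$, then $R_I\cong R_J$ over $X$.

\subsection{Isolated fixed points}

\begin{lemma}\label{l.data}
Let $f:Y\to X$ be a $T$-equivariant morphism from a smooth projective variety. For every $v\in W$ and every multiset of characters, the class $[f:Y\to X]\in\Omega_T^*(X)$ determines the number of isolated $T$-fixed points over $v$ having these characters as tangent weights.
\end{lemma}

\begin{proof}
For $Q\in1+z\C[z]$, let $Q(T_Y)$ be the product of the values of $Q$ on the equivariant Chern roots of $T_Y$. The element $f_*Q(T_Y)\in CH_T^*(X)\otimes\C$ depends only on the cobordism class. This follows from the universal property of cobordism \cite{LM}, applied on the Borel construction to Chow theory with push-forwards twisted by $Q$. By localization \cite{EG}, the class therefore determines the rational function
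$$\sum_Z\int_Z\frac{Q(T_Y|_Z)}{c_{top}(N_Z)}$$
on ${\rm Lie}\,T$, where $Z$ runs over the components of $Y^T$ lying over $v$.

Given two varieties with the same class, choose $h\in{\rm Lie}\,T$ on which all their normal weights $\g$ take distinct non-zero values. Given arbitrary numbers $u_\g$, choose $Q$ that agrees to high order with $1$ at $z=0$ and with $u_\g z$ at $z=\g(h)$. At $h$, each integrand is then the constant $\prod_\g u_\g$, the product being taken over the normal weights of $Z$. So only isolated points contribute, and each contributes this monomial.
\end{proof}

\subsection{The open cell of a pointed variety}
Let $Y$ be a pointed $B$-variety with fixed point $o$. By the Borel fixed point theorem, every non-empty closed $B$-stable subset contains $o$. A closed $T$-stable subset of positive dimension has at least two $T$-fixed points, so $Y^U=\{o\}$.

For a set $S$ of vertices of the Dynkin diagram, choose a dominant cocharacter $\lambda_S$ orthogonal to exactly those simple roots that belong to $S$. By \cite{BB}, exactly one component $Y_S$ of $Y^{\lambda_S}$ has only negative normal weights. The root subgroups of positive $\lambda_S$-weight act trivially on $Y_S$, because their vector fields have positive weight. The other root subgroups of $B$ commute with $\lambda_S$. Hence $Y_S$ is again a pointed $B$-variety. A $T$-fixed point lies in $Y_S$ if and only if none of its tangent weights is positive on $\lambda_S$. So membership in $Y_S$ can be read off from the weights.

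For $S=\emptyset$ we get $Y_S=\{o\}$. Thus the weights of $T_oY$ are negative on all regular dominant cocharacters. By \cite{BB}, the points whose $T$-orbit closure contains $o$ form an open set $V$, which is $T$-equivariantly isomorphic to $T_oY$. We call $V$ the {\em open cell}.

\begin{lemma}\label{l.rigid}
Let $Y$ and $Y'$ be pointed $B$-varieties. A $T$-equivariant isomorphism of their open cells that preserves the vector fields $e_i$ extends to a $B$-equivariant isomorphism $Y\cong Y'$.
\end{lemma}

\begin{proof}
The closure of the graph is $T$-stable and tangent to all $e_i$, so it is $B$-stable. The indeterminacy loci of the birational map and of its inverse are thus closed and $B$-stable. They miss the fixed points, so they are empty.
\end{proof}

The open cell of $X$ is $U^-$. Let $\xi_i:U^-\to\C$ be the homomorphism with $\xi_i(\exp ze_{-t})=\delta_{it}z$. Let $\phi_i$ be the map from $X$ to the projective space of the $i$-th fundamental representation (of the simply connected cover of $[G,G]$). The highest weight matrix coefficient $\Delta_i$ of this representation satisfies $e_t\Delta_i=\delta_{it}\xi_i\Delta_i$ and $e_i^2\Delta_i=0$. Hence $e_i\xi_i=-\xi_i^2$. Moreover, the coordinates of $\phi_i$ on $U^-$ are obtained from the function $1$ by repeated application of the operators $e_t+\delta_{it}\xi_i$.

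A $B$-equivariant map $f:Y\to X$ sends $V$ into $U^-$. Put $\mu_i=f^*\xi_i$. Since the $\phi_i$ together embed $X$, we obtain the following.

\begin{lemma}\label{l.map}
The function $\mu_i$ determines $\phi_i\circ f$, and the $\mu_i$ together determine $f$. Any subalgebra of $\C[V]$ that contains all $\mu_i$ and is stable under all $e_i$ contains $f^*\C[U^-]$.
\end{lemma}

\subsection{Fixed points and idempotents}
Suppose now that $V=\bigoplus V_i$, where $T$ acts on $V_i$ with weight $-\a_i$. The open cell of $Y_S$ is then $\bigoplus_{i\in S}V_i$. For weight reasons, $e_i$ has the form
\begin{equation}\label{e.field}
(x,y)\mapsto(-x^2,\ M(x)y),\qquad x\in V_i,\quad y\in\bigoplus_{t\ne i}V_t.
\end{equation}
Here $x^2$ refers to a commutative, possibly non-associative, product on $V_i$. The operator $M(x)$ is linear in $x$ and preserves each $V_t$. We have $x^2\neq0$ for $x\ne0$, since $Y^U=\{o\}$. The function $\mu_i$ is a linear form on $V_i$, and $\mu_i(x^2)=\mu_i(x)^2$. Let $L_c$ denote multiplication by $c\in V_i$.

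\begin{lemma}\label{l.idem}
The map $\exp(e_i)$ is a bijection from the $T$-fixed points of $Y_{\{i\}}$ to the idempotents of $V_i$. The point $p_c$ corresponding to an idempotent $c$ is isolated in $Y^T$. The operators $L_c$ and $M(c)$ are diagonalizable, and the weights at $p_c$ are the eigenvalues of
$$-\a_i(1-2L_c)\ \mbox{ on }V_i,\qquad -\a_t-\a_iM(c)\ \mbox{ on }V_t.$$
Finally, $f(p_c)=eB$ if and only if $\mu_i(c)=0$.
\end{lemma}

\begin{proof}
The point $o$ corresponds to $c=0$. If $p\ne o$ is a $T$-fixed point of $Y_{\{i\}}$, then $Up=\exp(\C e_i)p$ is an affine line whose closure contains $o$. Hence the $T$-orbit $Up\setminus\{p\}$ lies in $V_i$, and $\exp(\tau e_i)p=c/\tau$ with $c=\exp(e_i)p$. Differentiation gives $c^2=c$. Conversely, an idempotent $c\ne0$ arises from the point at infinity of the line $\C c$. The projective variety $Y_{\{i\}}^T$ embeds into $V_i$, so it is finite. It is a union of components of $Y^T$.

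For $h\in{\rm Lie}\,T$, the element $\exp(e_i)$ carries the vector field $h$ to $h-\a_i(h)e_i$. Linearizing the latter at $c$ gives the assertions about weights. The last assertion holds because $f(x)=\exp(\mu_i(x)e_{-i})B$ for $x\in V_i$.
\end{proof}

\section{Split systems of vector fields}

\subsection{Definition and the Bott-Samelson case}
Consider variables $\z_k$ indexed by a disjoint union of finite sets $K_i$, one for each vertex of the Dynkin diagram. We say that $k\in K_i$ has {\em color} $i$, and put $n_i=|K_i|$. Let $V_i^*$ be the span of the variables of color $i$. Let $\epsilon_k$ be the dual basis of $V_i$, and $1_i=\sum_{k\in K_i}\epsilon_k$. Put $\hat K_i=K_i\cup\{0_i\}$ and $\z_{0_i}=0$. The elements $\z_k$ with $k\in\hat K_i$ are affinely independent.

\begin{defin}\label{d.split}
A {\em split system} consists of such variables, a marked index $\kappa_i\in\hat K_i$ for each $i$, and a decomposition $V_t^*=\bigoplus_{k\in\hat K_i}E_k^t$ for each ordered pair of adjacent vertices $i,t$. Denote the projections onto the summands by $\Pi_k$, and put $\mu_i=\z_{\kappa_i}$. Define derivations $e_i$ by
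$$e_i\z_k=-\z_k^2\quad(k\in K_i),\qquad e_i\eta=a_{it}\sum_{k\in\hat K_i}\z_k\,\Pi_k\eta\quad(\eta\in V_t^*,\ t\ne i),$$
where the last expression is zero if $a_{it}=0$. We require that they satisfy \eqref{e.Serre} and that, for adjacent $i$ and $t$,
\begin{equation}\label{e.inc}
a_{it}^{-1}e_i\mu_t+a_{ti}^{-1}e_t\mu_i=\mu_i\mu_t.
\end{equation}
\end{defin}

The open cell of $R_I$ has coordinates $z_j$ given by
$$F_j=\exp(z_1e_{-i_1})\cdots\exp(z_je_{-i_j})B.$$
We use instead the coordinates $\z_j=\xi_{i_j}(F_j)$, where $\z_j$ has color $i_j$. A computation in $SL_2$ shows that, for $u\in U^-$ and small $\tau$,
$$\exp(\tau e_t)u\in U^-\,\a_t^\vee(1+\tau\xi_t(u))\,\exp(\C e_t).$$
Since $e_t$ commutes with $e_{-s}$ for $s\ne t$, appending a letter $s$ to the word has the following effect. A new variable $\z$ of color $s$ is added, subject to
\begin{equation}\label{e.ext}
e_s\z=-\z^2,\qquad e_t(\z-\mu_s)=a_{ts}\,\mu_t\,(\z-\mu_s)\quad(t\ne s),
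\end{equation}
and then $\mu_s$ is replaced by $\z$. We call this operation {\em extension by $s$}. It changes the two sides of \eqref{e.inc} by the same amount.

So every $R_I$ gives a split system. In it, $E_k^t$ is spanned by those $z_j$ of color $t$ for which $k$ is the last position of color $i$ before $j$ (with $k=0_i$ if there is none). Taking a reduced word for the longest element of $W$, we see that \eqref{e.inc} holds for the functions $\xi_i$. It therefore holds for the functions $\mu_i$ attached to any equivariant map $f$.

\subsection{Trees}
Fix a split system and adjacent vertices $i,t$. We drop the superscripts of the spaces $E_k^t$ and $E_m^i$. A variable {\em occurs} in a space of linear forms if it has a non-zero coefficient in one of them.

\begin{lemma}\label{l.Serre}
Let $m,m'\in\hat K_t$.

{\em (a)} If $k\in K_i$ and $\z_k$ occurs in both $E_m$ and $E_{m'}$, then $\z_m-\z_{m'}\in E_k$.

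{\em (b)} If some form in $E_m$ does not vanish at $1_i$, then $\z_m\in E_{0_i}$.
\end{lemma}

\begin{proof}
Put $a=a_{it}$ and let $j\in K_i$. For any derivation $\theta$ we have $[e_i,\theta]\z_j=(e_i+2\z_j)\theta\z_j$. So \eqref{e.Serre} gives $(e_i+2\z_j)^{a+1}e_t\z_j=0$.

Let $c\neq 0$ be a sum of distinct $\epsilon_k\in V_i$. The field $e_i$ is tangent to $\C c\oplus V_t$, and we restrict the identity to this subspace. Let $\xi$ be the coordinate on $\C c$. Then $\z_j=\delta\xi$ with $\delta\in\{0,1\}$, and $e_t\z_j=a_{ti}\,\xi\,\eta(\z_j)$, where
$$\eta(\z)=\sum_{m\in\hat K_t}(\Pi_m\z)(c)\,\z_m.$$
Write $\eta(\z_j)=\eta_0+\eta_1$ according to the eigenvalues of the projection $\sum_k\z_k(c)\Pi_k$. We have
$$(e_i+2\delta\xi)(\xi^n\eta_\nu)=(2\delta+a\nu-n)\,\xi^{n+1}\eta_\nu.$$
For $\nu=\delta$, none of these factors vanishes in the range $1\le n\le a+1$. Hence $\eta_\delta=0$.

For $c=\epsilon_k$, this shows that $\eta(\z)\in E_k$ whenever $\z(\epsilon_k)=0$. To get (a), let $\z$ be the difference of a form in $E_m$ and a form in $E_{m'}$, both equal to $1$ at $\epsilon_k$. For $c=1_i$, it shows that $\eta(\z)\in E_{0_i}$ for all $\z$. Taking $\z\in E_m$ gives (b).
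\end{proof}

\begin{prop}\label{p.tree}
There is a bipartite tree $\Gamma_{it}$ on $\hat K_i\sqcup\hat K_t$, containing the edge $0_i0_t$, with the following property. For every vertex $m$ of either color, $E_m$ is spanned by the differences $\z_k-\z_{k'}$, where $k$ and $k'$ are neighbors of $m$.
\end{prop}

\begin{proof}
We use only (a), (b) and their analogues with $i$ and $t$ interchanged, and argue by induction on $n_i+n_t$. The case $n_i+n_t=0$ is trivial.

Otherwise, we claim that $E_k=0$ for some $k\in K_i\cup K_t$. If not, then $n_t\ge n_i+\dim E_{0_i}$ and $n_i\ge n_t+\dim E_{0_t}$. So $n_i=n_t>0$ and $E_{0_i}=E_{0_t}=0$. Then some $E_m$ with $m\in K_t$ does not vanish at $1_i$, which contradicts (b).

Say $E_k=0$ with $k\in K_i$. By (a), the variable $\z_k$ occurs in exactly one $E_m$. Let $V'\subset V_i^*$ be the span of the other variables. Delete $k$, and replace $V_i^*$ by $V'$ and $E_m$ by $E_m\cap V'$. This preserves (a) and (b), so by induction we get a tree $\Gamma'$. Write
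$$E_m=(E_m\cap V')\oplus\C(\z_k-\lambda),\qquad\lambda\in V'.$$
Suppose that $\z_{k'}$ occurs in $\lambda$. It also occurs in a summand of $V'$, whose index $m'$ is then a neighbor of $k'$ in $\Gamma'$. By (a), $\z_m-\z_{m'}\in E_{k'}$. By affine independence, $m$ is a neighbor of $k'$ too. Similarly, if $\lambda(1_i)\ne1$, then $\z_m-\z_{0_t}\in E_{0_i}$ by (b), so $m$ is a neighbor of $0_i$. Thus $\lambda$ is an affine combination of the $\z_{k'}$ indexed by the neighbors of $m$. We obtain $\Gamma_{it}$ by attaching $k$ to $m$ as a leaf.
\end{proof}

Let $k=k_r,m_r,k_{r-1},\ldots,m_1,k_0=0_i$ be the path from $k\in K_i$ to $0_i$ in $\Gamma_{it}$. The proposition gives
\begin{equation}\label{e.path}
\Pi_{m_j}\z_k=\z_{k_j}-\z_{k_{j-1}},\qquad \Pi_m\z_k=0\ \mbox{ for all other }m\in\hat K_t.
\end{equation}

Now let $t$ vary. Since the Dynkin diagram is a forest, two distinct vertices $t,t'$ adjacent to $i$ are not adjacent to each other. Apply $[e_t,e_{t'}]=0$ to $V_i^*$ and compare the coefficients of $\z_m\z_{m'}$. We find that the projections $\Pi_m$ ($m\in\hat K_t$) and $\Pi_{m'}$ ($m'\in\hat K_{t'}$) commute. So all the projections acting on $V_i^*$ generate a commutative unital algebra $\Ac_i\subset{\rm End}(V_i^*)$. Its dimension is the number of non-zero joint eigenspaces.

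For $m\in K_t$ and $k\in K_i$ of adjacent colors, write $m\prec k$ if $\Pi_m\z_k\ne0$. By \eqref{e.path}, this means that $m$ lies on the path from $k$ to the edge $0_i0_t$.

\begin{lemma}\label{l.acyclic}
The relation $\prec$ has no cycles.
\end{lemma}

\begin{proof}
Take a shortest cycle. It has length at least four, since $\Gamma_{it}$ is a tree and the Dynkin diagram is bipartite. Its colors form a closed walk in a forest. So it contains a segment $m\prec k'\prec m'\prec k$ in which $k$ and $k'$ have the same color $i$. By \eqref{e.path}, $\z_{k'}=\Pi\z_k$ for some $\Pi\in\Ac_i$. Then $\Pi\,\Pi_m\z_k=\Pi_m\z_{k'}\ne0$. Hence $m\prec k$, and the cycle can be shortened.
\end{proof}

\subsection{Systems that come from words}

\begin{prop}\label{p.word}
A split system is isomorphic to the system of a Bott-Samelson variety if it satisfies one of the following conditions.

{\em (F)} For each $i$, the form $\mu_i$ has a non-zero component in every non-zero joint eigenspace of $\Ac_i$.

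{\em (G)} The smallest subalgebra that contains all $\mu_i$ and is stable under all $e_i$ has transcendence degree $\sum n_i$.
\end{prop}

\begin{proof}
We use induction on $\sum n_i$, which we may assume to be positive. Call $\kappa\in K_s$ {\em free} if $E_\kappa^t=0$ for all $t$ adjacent to $s$. Such an index is a leaf of every $\Gamma_{st}$. By \eqref{e.path}, the variables other than $\z_\kappa$ then generate a subalgebra stable under all $e_i$.

We first find a free marked index. Under (G), take an index that is maximal for $\prec$. It is free, and (G) forces it to be marked. Under (F), some $\mu_i$ is non-zero. Take $\kappa_s\in K_s$ that is maximal for $\prec$ among the marked indices. Then $\Pi_{\kappa_s}\mu_t=0$ for all $t$ adjacent to $s$, so $E^t_{\kappa_s}=0$ by (F).

Let $\kappa=\kappa_s$ be free, and let $m_t$ be its neighbor in $\Gamma_{st}$. Comparing the coefficients of $\z_\kappa$ in \eqref{e.inc} gives $\z_{m_t}=\mu_t$. Let $C\subset\hat K_s$ be the set of indices that are neighbors of $m_t$ for all $t$ adjacent to $s$. The joint eigenspace $E=\bigcap_tE_{m_t}^s\subset V_s^*$ is spanned by the differences of the $\z_k$ with $k\in C$. It is the only joint eigenspace in which $\z_\kappa$ can occur, so $E\ne0$.

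Choose $k\in C\setminus\{\kappa\}$. Then $e_t(\z_\kappa-\z_k)=a_{ts}\mu_t(\z_\kappa-\z_k)$ for all $t\ne s$. By \eqref{e.ext}, our system is the extension by $s$ of the split system obtained by deleting $\kappa$ and marking $k$.

It remains to see that the hypothesis passes to the smaller system. Let $\mathcal B'$ be the subalgebra in (G) for that system. Then $\mathcal B'[\z_\kappa]$ is stable and contains all $\mu_i$, so (G) is inherited.

For (F), the only joint eigenspace that changes is $E$. It is replaced by the span $E'$ of the differences indexed by $C\setminus\{\kappa\}$. Outside $E$, the forms $\z_k$ and $\z_\kappa$ have the same components. If $E'\ne0$, there are at least two choices of $k$, and they give different components in $E'$. We choose one with a non-zero component.
\end{proof}

\section{Bott-Samelson varieties and equivariant cobordism}

We now prove Theorem \ref{t.main}. Suppose that $[f:Y\to X]=Z_I$ in $\Omega_T^*(X)$. By Lemma \ref{l.data}, the isolated fixed points of $Y$ and of $R_I$ correspond bijectively, with the same weights and the same images in $X$.

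\subsection{The split system of $Y$}
The variety $R_I$ has a fixed point with weights $-\a_{i_1},\ldots,-\a_{i_l}$. The corresponding point of $Y$ lies in $Y_\emptyset=\{o\}$. So Lemma \ref{l.idem} applies to $Y$, and the fixed points of $Y_{\{i\}}$ correspond to those of $(R_I)_{\{i\}}$.

It follows that each $L_c$ has eigenvalues in $\{0,1\}$, and that $L_c$ has rank one for exactly $n_i=\dim V_i$ idempotents $c$. Call these $\epsilon_k$. For $k\ne k'$ we have $\epsilon_k\epsilon_{k'}\in\C\epsilon_k\cap\C\epsilon_{k'}=0$. So $V_i\cong\C^{n_i}$ as an algebra, and $\mu_i$ is zero or one of the coordinates $\z_k$.

Likewise, $M(c)$ is diagonalizable on $V_t$ with eigenvalues in $\{0,a_{it}\}$. If $a_{it}=0$, it vanishes. Otherwise, the operators $a_{it}^{-1}M(\epsilon_k)$ and their pairwise sums are projections, so these operators annihilate each other. Their transposes define the $\Pi_k$. By \eqref{e.field}, the pair $(Y,f)$ gives a split system.

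\subsection{Three invariants of the class}
We show that the following data are the same for $Y$ and for $R_I$.

\medskip

(i) For $t$ adjacent to $i$, let $\Sigma_{it}$ be the set of $k\in K_i$ such that $k=\kappa_i$ or $E_k^t\ne0$. Let $\Sigma_i$ be the set of $k\in K_i$ such that $k=\kappa_i$ or $E^t_k\ne0$ for some $t$. By Lemma \ref{l.idem}, $k=\kappa_i$ if and only if $f(p_{\epsilon_k})\ne eB$. Also, $E_k^t\ne0$ if and only if $-s_i\a_t$ is a weight at $p_{\epsilon_k}$. So the class determines $|\Sigma_{it}|$ and $|\Sigma_i|$.

\medskip

(ii) The class determines $\dim\Ac_i$. Let $S$ be the set of vertices adjacent to $i$. They are pairwise non-adjacent, so $Y_S\cong\prod_{t\in S}(\P^1)^{n_t}$ by Lemma \ref{l.rigid}. The $T$-fixed points of $Y_S$ are the points $\exp(-\sum_{t\in S}e_t)c$, where $c=(c_t)$ is a tuple of idempotents. Their weights are computed as in Lemma \ref{l.idem}. The weight $\a_t$ has multiplicity ${\rm rk}\,L_{c_t}$. The weights coming from $V_i$ are $-\a_i-\sum_t\nu_ta_{ti}\a_t$, where $(\nu_t)$ runs over the joint eigenvalues of the projections $\sum_{m\in K_t}\z_m(c_t)\Pi_m$.

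For $m\in K_t$, the space $E^i_m$ is the eigenspace with $c_t=\epsilon_m$ and $\nu_t=1$. The space $E^i_{0_t}$ is the eigenspace with $c_t=1_t$ and $\nu_t=0$. Hence $\dim\Ac_i$ is the number of pairs $(S',p)$, with $S'\subset S$ and $p\in Y_S^T$, that satisfy two conditions. First, $-\a_i-\sum_{t\in S'}a_{ti}\a_t$ is a weight at $p$. Second, $\a_t$ has multiplicity $1$ at $p$ for $t\in S'$, and multiplicity $n_t$ for $t\in S\setminus S'$.

\medskip

(iii) Let $i,t$ be adjacent. For $k\in K_i\cup K_t$, denote by $i_k$ its color, and by $k^-$ the next vertex on the path from $k$ to the edge $0_i0_t$ in $\Gamma_{it}$. Consider the tower of $\P^1$-bundles
$$\{(F_k)\in X^{K_i\cup K_t}:\ \pi_{i_k}(F_k)=\pi_{i_k}(F_{k^-})\},\qquad F_{0_i}=F_{0_t}=eB.$$
It is a pointed $B$-variety. In the coordinates $\z_k=\xi_{i_k}(F_k)$, the computation leading to \eqref{e.ext} gives exactly the vector fields described by Proposition \ref{p.tree}. So the tower is isomorphic to $Y_{\{i,t\}}$ by Lemma \ref{l.rigid}. Its $T$-fixed points are the families $(v_k)$ with $v_k\in\{v_{k^-},v_{k^-}s_{i_k}\}$, and the tangent weights are $-v_k\a_{i_k}$. By Lemma \ref{l.map}, the image $v$ of such a point under $f$ satisfies $v\om_i=v_{\kappa_i}\om_i$.

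Put $u_{-\a_i}=q$ and $u_{\a_i}=q'$. Put $u_\g=1$ for $\g\in\{-\a_t,\ s_i\a_t,\ -s_is_t\a_i\}$, and $u_\g=0$ for all other roots. The class determines the polynomial
$$\Phi_{it}(q,q')=\sum_{(v_k):\ v_{\kappa_i}\om_i\ne\om_i}\ \prod_ku_{-v_k\a_{i_k}}.$$
The families with non-zero product are easy to describe. Suppose that $v_{k^-}=e$. If $k$ has color $t$, then $v_k=e$, with factor $1$. If $k$ has color $i$, then either $v_k=e$, with factor $q$, or $v_k=s_i$, with factor $q'$. In the latter case, all descendants of $k$ take the value $s_is_t$, with factor $1$. Therefore
$$\Phi_{it}(q,1-q)=1-q^{r_{it}},$$
where $r_{it}$ is the number of elements of $K_i$ on the path from $\kappa_i$ to $0_i$. So the class determines $r_{it}$.

\subsection{End of the proof}
By a {\em run} of $i$ in a word we mean a maximal string of consecutive letters $i$. Let $I|_S$ be the word obtained from $I$ by deleting all letters outside $S$. For $R_I$, both $r_{it}$ and $|\Sigma_{it}|$ count the runs of $i$ in $I|_{\{i,t\}}$. Both $\dim\Ac_i$ and $|\Sigma_i|$ count the runs of $i$ in $I|_{S\cup\{i\}}$, with $S$ as in (ii). Hence $Y$ also satisfies
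$$r_{it}=|\Sigma_{it}|,\qquad\dim\Ac_i=|\Sigma_i|.$$

All elements of $K_i$ on the path from $\kappa_i$ to $0_i$ belong to $\Sigma_{it}$. By the first equality, they exhaust $\Sigma_{it}$. So \eqref{e.path} shows that $\z_k\in\Ac_i\mu_i$ for every $k\in\Sigma_i$. By the second equality, $\dim\Ac_i\mu_i\ge\dim\Ac_i$, which is condition (F). Proposition \ref{p.word} and Lemmas \ref{l.rigid} and \ref{l.map} now give a $B$-equivariant isomorphism $Y\cong R_J$ over $X$ for some word $J$.

It remains to show that $J\sim I$. Each letter $i$ occurs $n_i$ times in both words. If the successive runs of $i$ in $J|_{\{i,t\}}$ have lengths $b_1,\ldots,b_r$, then the description in (iii) gives
$$\Phi_{it}(q,q')=q'\sum_{j=1}^rq^{j-1}(q+q')^{b_1+\ldots+b_j-j}.$$
So the class determines $b_1,\ldots,b_r$, and likewise the lengths of the runs of $t$. It also determines the last letter of $J|_{\{i,t\}}$, by (i): this letter is $i$ if and only if $\kappa_i\ne0_i$ and $E_{\kappa_i}^t=0$.

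Thus $J|_{\{i,t\}}=I|_{\{i,t\}}$ for all adjacent $i,t$. In particular, the first occurrence of $i_1$ in $J$ is preceded by no adjacent letter, so it can be moved to the front. Induction on $l$ gives $J\sim I$. This proves Theorem \ref{t.main}.\qed

\section{Picard numbers and non-equivariant cobordism}

We first show that the Picard number $\rho(Y)$ of a pointed variety is determined by its Chern numbers.

\begin{lemma}\label{l.rho}
A pointed $B$-variety $Y$ satisfies $\rho(Y)=-\chi(Y,\Omega^1_Y)$.
\end{lemma}

\begin{proof}
For a component $Z$ of $Y^T$, let $d_Z$ be the number of normal weights that are positive on a fixed generic dominant cocharacter. Then $h^{p,q}(Y)=\sum_Zh^{p-d_Z,q-d_Z}(Z)$ by \cite{CS}. Only $Z=\{o\}$ has $d_Z=0$. So it suffices to show that $d_Z=1$ forces $Z$ to be a point.

For $p$ in such a component, the stabilizer of $p$ in ${\rm Lie}\,U$ has codimension one. It therefore contains all commutators. So the positive weight of $Z$ is a simple root $\a_i$, and $Up=\exp(\C e_i)p$. As in Lemma \ref{l.idem}, $\exp(e_i)$ embeds the projective variety $Z$ into the affine space $V$.
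\end{proof}

\begin{proof}[Proof of Theorem \ref{t.noneq}(1)]
Put $l=\dim Y$. The center of $G$ acts trivially on $Y$. So the weights of $V$ are non-zero combinations of simple roots with non-positive integer coefficients. Let $V_i$ be the weight space of $-\a_i$.

The variety $Y$ has an open $U$-orbit isomorphic to $\C^l$. Hence the Picard group is freely generated by the components $D_1,\ldots,D_\rho$ of its complement. Each $D_j$ contains $o$, so it is defined on $V$ by an irreducible $T$-eigenfunction $g_j$. The polynomial $e_ig_j/g_j$ lies in $V_i^*$ for weight reasons. Consider the linear map
$$\C^\rho\to\bigoplus_iV_i^*,\qquad(c_j)\mapsto(e_ig/g)_i,$$
where $g$ is a local branch of $\prod g_j^{c_j}$. It is injective, since a function killed by all $e_i$ is locally constant on the open orbit. Thus $\rho\le l$. Bott-Samelson resolutions have $\rho=l$.

Conversely, let $\rho=l$. Then $V=\bigoplus V_i$, and for every $\eta\in V_t^*$ there is a $g$ with $e_tg=\eta g$ and $e_ig=0$ for $i\ne t$. Applying \eqref{e.Serre} to $g$ gives $e_i^{a_{it}+1}\eta=0$. Since $a_{it}\le1$, this says in the notation of \eqref{e.field} that
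$$M(x^2)=M(x)^2,$$
and that $M(x)$ vanishes on $V_t$ if $t$ is not adjacent to $i$. So the map $(M,\mu_i)$ from $V_i$ to a matrix algebra preserves squares. Its kernel $N$ is an ideal.

We claim that $N=0$. The closure $\bar N\subset Y_{\{i\}}$ is $B$-stable and smooth at $o$, hence smooth. It is contracted by $f$. The field $e_i$ sends the linear forms vanishing on $N$ into the square of the ideal of $N$. So these forms give a frame of the conormal bundle over $N$ consisting of $\exp(\C e_i)$-invariant $T$-eigenvectors. The locus where it fails to extend to a frame over $\bar N$ is closed and $B$-stable. It misses $o$, so it is empty, and the normal bundle of $\bar N$ is trivial. If $N\ne0$, then the rational variety $\bar N$ contains a free rational curve, which is also free in $Y$. Its deformations cover a dense subset of $Y$ and are contracted by $f$. This contradicts birationality.

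Thus $V_i$ is a space of matrices closed under squaring, and hence under all powers. It contains no non-zero element of square zero, so it contains no non-zero nilpotent. By the Jordan decomposition, it is spanned by idempotents. For an idempotent $c$, the operator $L_c:x\mapsto(cx+xc)/2$ has eigenvalues in $\{0,\frac12,1\}$. By Lemma \ref{l.idem}, the value $\frac12$ would give a zero weight at the isolated fixed point $p_c$. So it does not occur, which means that the matrix $c$ commutes with $V_i$.

Hence $V_i\cong\C^{n_i}$ as an algebra, and $M$ is a homomorphism. So $(Y,f)$ gives a split system. It satisfies (G) by Lemma \ref{l.map}. Proposition \ref{p.word} and Lemmas \ref{l.rigid} and \ref{l.map} give $Y\cong R_J$ over $X$. The word $J$ is reduced because $f$ is birational onto its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.noneq}(2)]
Let $w=s_{i_1}\cdots s_{i_l}$. In the Chow ring we have $f_*[Y]=[X_w]$. Since $f(Y)$ is a Schubert variety, $f$ is birational onto $X_w$. The varieties $Y$ and $R_I$ have the same Chern numbers, so $\rho(Y)=l$ by Lemma \ref{l.rho} and Riemann--Roch. By part (1), $Y\cong R_J$ for a reduced word $J$. For $G=GL_n$, Proposition \ref{p.A} below gives $J\sim I$.
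\end{proof}

\section{Examples}\label{s.ex}

\subsection{Theorem \ref{t.main} needs a unique fixed point}
Let $G=SL_2$, so that $X=\P^1$. Then $R_{11}=\P(E)$ over $X$, where $E$ is the trivial bundle whose fiber is the standard representation. Let $E'$ be the direct sum of the tautological subbundle and the quotient bundle. The class of a $\P^1$-bundle depends only on the Chern roots of the vector bundle \cite[Proposition 2.1]{HK}. So $\P(E')\to X$ has class $Z_{11}$ in $\Omega_T^*(X)$. But $\P(E')$ is the second Hirzebruch surface, whereas $R_{11}=\P^1\times\P^1$.

\subsection{So does Theorem \ref{t.noneq}(2)}
Let $G=GL_4$ and $w=s_2s_1s_3s_2$. The fourfold $X_w$ is singular along the line $X_{s_2}$, with a threefold node as transversal slice. It has two small resolutions, namely $R_{2132}$ and its flop $Y$. Both are projective and $B$-equivariant.

By localization, their classes in $\Omega^*(X)$ differ by $b[X_{s_2}]+b'Z_e$, with $b$ and $b'$ in the Lazard ring. Classical flops preserve the complex elliptic genus, which detects all Chern numbers in dimension at most four \cite{To}. Cutting with a general divisor of $L(\om_2)$ therefore gives $b=0$. Pushing forward to a point then gives $b'=0$. So the two resolutions have the same class.

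\subsection{Theorem \ref{t.noneq}(2) needs a reduced word}
Let $G=GL_3$. The surface $R_{12}$ is cobordant to $\P^1\times\P^1$, so $R_{12}\to R_1$ has class $[\P^1]\cdot1$. Since $R_{122}=R_{12}\times_{R_1}R_{12}$ and $R_{112}=\P^1\times R_{12}$, we get
$$Z_{122}=[\P^1]Z_{12}=Z_{112}\quad\mbox{in }\Omega^*(X).$$
The equivariant classes differ: $\Phi_{12}$ equals $q'$ for the first word and $q'(q+q')$ for the second.

\subsection{Theorem \ref{t.noneq}(1) needs a simply laced group}
Let $G=Sp_4$. Blow up the $B$-fixed point of $\P^3$, and then the strict transform of the $B$-stable line. The resulting variety $Y'$ embeds equivariantly into a product of Grassmannians of $\C^4$, so it is pointed. Hence $Y=Y'\times_{\P^3}X$ is pointed. It is birational to $X$, and $\rho(Y)=4=\dim X$. One exceptional divisor of $Y\to X$ is contracted to a curve. All exceptional divisors of $R_{1212}$ and $R_{2121}$ map onto surfaces, so $Y$ is not a Bott-Samelson resolution.

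\section{Appendix: Reduced words for $GL_n$}

The following statement can be deduced from the main theorem of \cite{LYYZ}. We include a direct proof. As in \cite{LYYZ}, the invariant used is the list of Demazure products of the words obtained by deleting one letter.

\begin{prop}\label{p.A}
Let $I$ and $J$ be reduced words for $GL_n$. If $Z_I=Z_J$ in $\Omega^*(X)$, then $I\sim J$.
\end{prop}

\begin{proof}
The two words represent the same permutation. After appending the same letters to both, we may assume that it is the longest one.

Let $D=\sum D_j\subset R_I$ be the normal crossing divisor with components $D_j=\{F_j=F_{j-1}\}$. Its complement is the dense $B$-orbit. By Riemann--Roch, $Z_I$ determines
$${r_I}_*[\Omega^1]={r_I}_*[\Omega^1(\log D)]-\sum_j{r_I}_*[\Oc_{D_j}]\in K_0(X)\otimes\mathbb Q.$$
The first term on the right does not depend on $I$. Indeed, it is Serre dual to a coefficient of the motivic Chern class of the dense orbit \cite{BSY}. Next, ${r_I}_*[\Oc_{D_j}]=[\Oc_{X_{w_j}}]$, where $w_j$ is the Demazure product of $I$ with the $j$-th letter deleted \cite[Chapter 3]{BK}. The classes $[\Oc_{X_v}]$ are linearly independent, so $Z_I$ determines the multiset $\{w_j\}$.

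To compute $w_j$, draw the wiring diagram of $I$, and start with token $b$ on wire $b$. At each crossing other than the $j$-th, the larger token leaves on the larger wire. At the $j$-th crossing, say of wires $a<c$, the two tokens change wires. The final position of the tokens encodes $w_j$.

At the $j$-th crossing, each wire $b$ with $a<b<c$ has already crossed exactly one of $a$ and $c$. Let $B_1$ be the set of those that have crossed $a$, and $B_2$ the set of the others. From then on, the following holds.
\begin{itemize}
\item The wires in $B_1\cup\{c\}$ carry the tokens in $\{a\}\cup B_1$, and each token is at most its wire.
\item The wires in $\{a\}\cup B_2$ carry the tokens in $B_2\cup\{c\}$, and each token is at least its wire.
\item All other wires carry their own tokens.
\end{itemize}
Indeed, crossings within a group preserve these conditions, and crossings with the remaining wires move no tokens. A later crossing between the two groups involves $b_1\in B_1$ and $b_2\in B_2$ with $b_1<b_2$, so it moves no tokens either.

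The crossings within each group form a reduced word for the longest permutation of that group. So they sort its tokens. In the end, the tokens in $\{a\}\cup B_1$ have moved to larger wires, and those in $B_2\cup\{c\}$ have moved to smaller wires. Thus $w_j$ determines $a$, $c$ and $B_1$.

So $Z_I$ determines, for all $a<b<c$, the order in which these three wires cross. This gives the order of the crossings along every wire, and hence the word $I$ up to commutation.
\end{proof}

\begin{thebibliography}{LYYZ}

\bibitem[AC]{AC} E. Akyildiz, J. B. Carrell, {\em A generalization of the Kostant--Macdonald identity}, Proc. Nat. Acad. Sci. USA 86 (1989).

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, {\em Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[BSY]{BSY} J.-P. Brasselet, J. Sch\"urmann, S. Yokura, {\em Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010).

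\bibitem[BE]{BE} P. Bressler, S. Evens, {\em Schubert calculus in complex cobordism}, Trans. Amer. Math. Soc. 331 (1992).

\bibitem[BC]{BC} M. Brion, J. B. Carrell, {\em The equivariant cohomology ring of regular varieties}, Michigan Math. J. 52 (2004).

\bibitem[BK]{BK} M. Brion, S. Kumar, {\em Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[CPZ]{CPZ} B. Calm\`es, V. Petrov, K. Zainoulline, {\em Invariants, torsion indices and oriented cohomology of complete flags}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[CZZ]{CZZ} B. Calm\`es, K. Zainoulline, C. Zhong, {\em Equivariant oriented cohomology of flag varieties}, Doc. Math., Extra Vol. (2015), arXiv:1409.7111.

\bibitem[CS]{CS} J. B. Carrell, A. J. Sommese, {\em Some topological aspects of $\C^*$ actions on compact Kaehler manifolds}, Comment. Math. Helv. 54 (1979).

\bibitem[tD]{tD} T. tom Dieck, {\em Bordism of $G$-manifolds and integrality theorems}, Topology 9 (1970).

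\bibitem[EG]{EG} D. Edidin, W. Graham, {\em Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. 120 (1998).

\bibitem[HR]{HR} T. Hausel, K. Rychlewicz, {\em Spectrum of equivariant cohomology as a fixed point scheme}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025).

\bibitem[HK]{HK} J. Hornbostel, V. Kiritchenko, {\em Schubert calculus for algebraic cobordism}, J. Reine Angew. Math. 656 (2011).

\bibitem[KK]{KK} V. Kiritchenko, A. Krishna, {\em Equivariant cobordism of flag varieties and of symmetric varieties}, Transform. Groups 18 (2013).

\bibitem[LM]{LM} M. Levine, F. Morel, {\em Algebraic cobordism}, Springer, 2007.

\bibitem[LYYZ]{LYYZ} J. Li, H. Yin, W. Yu, S. Zeng, {\em Random permutations from Bott--Samelson varieties}, arXiv:2605.26009.

\bibitem[Ma]{Ma} M. Masuda, {\em Equivariant cohomology distinguishes toric manifolds}, Adv. Math. 218 (2008).

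\bibitem[To]{To} B. Totaro, {\em Chern numbers for singular varieties and elliptic homology}, Ann. of Math. 151 (2000).

\end{thebibliography}

\end{document}
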